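\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{teoA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{oss}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\setminus}
\newcommand{\W}{\mathcal{W}}

\title{The mass of a conical point and sharp Onofri inequalities for singular Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the singular Moser--Trudinger functional attains its infimum at the critical parameter. To each singular point of lowest order we attach a renormalized area, its mass. On any closed surface, positive masses yield a minimum point, while there is no critical point if one order is close enough to $-1$. On the sphere with at most three singularities of negative order, in arbitrary position, we prove that a solution exists if and only if the masses are positive, apart from one classical exception. The solution is then unique, and otherwise an explicit sharp Onofri inequality holds. The result extends to any number of points under a condition on the orders, whose optimality we discuss. We also find the optimal range of uniqueness below the critical parameter.
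\end{abstract}

\section{Introduction}
On a smooth, closed, connected surface $(\Sigma,g)$, the Moser--Trudinger inequality \cite{Mos} bounds $\log\big(\frac1{|\Sigma|}\int_\Sigma e^{u-\ov u}dv_g\big)$ by $\frac1{16\pi}\int_\Sigma|\nabla u|^2dv_g$ plus a constant. Onofri \cite{Ono} showed that on the round sphere $(S^2,g_0)$ the best constant is zero. We are concerned with the best constant in the presence of conical singularities.

Fix a set $S=\{p_1,\dots,p_m\}$ of distinct points, non-zero orders $-1<\alpha_1\le\dots\le\alpha_m$ and a smooth function $K>0$. Put
$$
h=K\prod_{i=1}^m e^{-4\pi\alpha_iG_{p_i}},
$$
where $-\Delta G_p=\delta_p-\frac1{|\Sigma|}$ and $\int_\Sigma G_p\,dv_g=0$. Throughout the paper we assume $\alpha:=\alpha_1<0$, and we write
$$
\theta=1+\alpha,\qquad \ov\rho=8\pi\theta,\qquad S_\alpha=\{p_i:\alpha_i=\alpha\}.
$$
Troyanov's inequality \cite{Tro} reads
\begin{equation}\label{troy}
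\log\left(\frac1{|\Sigma|}\int_\Sigma he^{u-\ov u}dv_g\right)\le\frac1{16\pi\theta}\int_\Sigma|\nabla u|^2dv_g+C_h\qquad\forall\,u\in H^1(\Sigma).
\end{equation}
We let $C_h$ be the smallest admissible constant. Thus $C_h=-\frac1{\ov\rho}\inf J_{\ov\rho}$, where
$$
J_\rho(u)=\frac12\int_\Sigma|\nabla u|^2dv_g+\rho\,\ov u-\rho\log\left(\frac1{|\Sigma|}\int_\Sigma he^udv_g\right).
$$
The critical points of $J_\rho$, $\rho>0$, solve the singular Liouville equation
\begin{equation}\label{eq}
-\Delta u=\rho\left(\frac{he^u}{\int_\Sigma he^udv_g}-\frac1{|\Sigma|}\right).
\end{equation}
Solutions are always counted up to additive constants. For $\rho<\ov\rho$ the functional is coercive and has a minimum point.

Let $A(p)$ be defined by $G_p=-\frac1{2\pi}\log d(\cdot,p)+A(p)+o(1)$ near $p$. For $p_i\in S_\alpha$ set
$$
\Lambda(p_i)=1+\log\frac{\pi}{|\Sigma|}+4\pi A(p_i)+\log\Big(\frac{K(p_i)}{\theta}\prod_{j\ne i}e^{-4\pi\alpha_jG_{p_j}(p_i)}\Big),\qquad\Lambda=\max_{p\in S_\alpha}\Lambda(p).
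$$
Extending the work of Ding, Jost, Li and Wang \cite{DJLW}, Mancini proved the following.

\begin{teoA}[{\cite[Theorem 1.1]{Man1}}]
If $J_{\ov\rho}$ has no minimum point, then $C_h=\Lambda$.
\end{teoA}

This leaves open when the hypothesis is satisfied. On $S^2$ with $K\equiv1$ it is verified in \cite{Man1} for one point, and for two antipodal points of different orders. For two points of equal order there is instead a family of minimum points. We call this situation ($S^2$, $K$ constant, $m=2$, $\alpha_1=\alpha_2$) the \emph{exceptional case}. The sphere with only positive orders, which we do not consider, is settled in \cite{Man2}.

In this paper we replace the hypothesis of Theorem A by a condition that can be read off the data. For $p\in S_\alpha$ let $W_p=he^{\ov\rho G_p}$. In a conformal coordinate $z$ centred at $p$ we have $W_p\,dv_g=|z|^{-2-2\theta}H(z)\,dz$, with $H$ smooth and positive near $0$. The \emph{mass} of $p$ is
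\begin{equation}\label{mass}
D(p)=\lim_{r\to0}\left(\int_{\Sigma\bs\{|z|<r\}}W_p\,dv_g-\frac\pi\theta H(0)\,r^{-2\theta}\right).
\end{equation}
Quantities of this type go back to Chang, Chen and Lin \cite{CCL} and to Bartolucci and Lin \cite{BL}, who showed that their sign decides solvability at $\rho=8\pi$ on planar domains. For negative orders they appear in the analysis of bubbling solutions by Bartolucci, Yang and Zhang \cite{BYZ1}. The same authors relate them in \cite{BYZ2} to solvability on simply connected planar domains with one negative source.

Our first result holds on every surface. Part (i) is the expected analogue of the sufficient conditions in these works.

\begin{teo}\label{T1}
\emph{(i)} One has $C_h\ge\Lambda$. If $D(p)>0$ at some $p\in S_\alpha$ with $\Lambda(p)=\Lambda$, then $C_h>\Lambda$ and $J_{\ov\rho}$ has a minimum point.

\emph{(ii)} Fix $(\Sigma,g)$, $K$, $S$ and $\alpha_2,\dots,\alpha_m$. If $\alpha_1$ is close enough to $-1$, then \eqref{eq} has no solution for $\rho=\ov\rho$, and $C_h=\Lambda(p_1)$.
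\end{teo}

The main question is whether positivity of the mass is also necessary. We study it on the sphere, under the condition
\begin{equation}\label{P}
\sum_{2\le j\le m-1}|\alpha_j|\le|\alpha_1|.
\end{equation}
For negative orders and $m\le3$, this condition is always satisfied.

\begin{teo}\label{T2}
Let $(\Sigma,g)=(S^2,g_0)$ and $K\equiv1$. Assume that the orders are negative and satisfy \eqref{P}, and exclude the exceptional case. Then, for every position of the points, one of the following holds.
\begin{itemize}
\item[\emph{(I)}] $D(p)>0$ for all $p\in S_\alpha$. Then $C_h>\Lambda$, and for $\rho=\ov\rho$ equation \eqref{eq} has exactly one solution, which minimizes $J_{\ov\rho}$.
\item[\emph{(II)}] $D(p)\le0$ for exactly one $p\in S_\alpha$. Then \eqref{eq} has no solution for $\rho=\ov\rho$, and $C_h=\Lambda(p)>\Lambda(p')$ for all $p'\in S_\alpha\bs\{p\}$.
\end{itemize}
\end{teo}

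The proof also covers some non-constant $K$ and some positive orders (Remark \ref{general}). The criterion is explicit. If $q_j\in\R^2$ is the stereographic projection of $p_j$ from $p_1$, then $D(p_1)$ is a positive multiple of
\begin{equation}\label{Dsphere}
\lim_{T\to\infty}\int_{|y|<T}\Big((1+|y|^2)^{\ell}\prod_{j\ge2}|y-q_j|^{2\alpha_j}-|y|^{2\alpha_1}\Big)dy,\qquad\ell=\alpha_1-\sum_{j\ge2}\alpha_j.
\end{equation}

\begin{cor}\label{C1}
Under the hypotheses of Theorem \ref{T2}, the inequality
\begin{multline}\label{onofri}
\log\left(\frac1{4\pi}\int_{S^2}he^{u-\ov u}dv_{g_0}\right)<\frac1{16\pi(1+\alpha_1)}\int_{S^2}|\nabla u|^2dv_{g_0}\\
-\log(1+\alpha_1)+\sum_{j\ge2}\alpha_j\Big(1+2\log\sin\frac{d(p_1,p_j)}2\Big)
\end{multline}
holds for all $u\in H^1(S^2)$ if and only if $D(p_1)\le0$. The constant is then optimal. If $\sum_{j\ge2}|\alpha_j|\le|\alpha_1|$, this happens for every position of the points.
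\end{cor}

The method also gives information for other values of $\rho$. Let
$$
\kappa=\max_{I\subseteq\{1,\dots,m\}}\min\Big\{\sum_{i\in I}|\alpha_i|,\ \sum_{i\notin I}|\alpha_i|\Big\}.
$$
For negative orders, \eqref{P} is equivalent to $\kappa\le|\alpha|$. Indeed, if \eqref{P} holds and $1\in I$, then either $I=\{1\}$ or $\sum_{i\notin I}|\alpha_i|\le|\alpha|$. If \eqref{P} fails, take $I=\{1,m\}$.

\begin{teo}\label{T3}
Let $(\Sigma,g)=(S^2,g_0)$, $K\equiv1$, let the orders be negative, and let $\rho\le8\pi(1-\kappa)$. Then \eqref{eq} has exactly one solution if $\rho<\ov\rho$, and none if $\rho>\ov\rho$.
\end{teo}

Bartolucci, Gui, Jevnikar and Moradifam \cite[Theorem 1.7]{BGJM} proved uniqueness for $\rho<4\pi(2+\sum\alpha_i)$, and at the endpoint when $m\ge3$; see also \cite{WZ} for non-degeneracy with at most two negative orders. Since $\kappa\le\frac12\sum|\alpha_i|$, the range $\rho\le8\pi(1-\kappa)$ contains that of \cite{BGJM}. For $m\le3$ it contains all of $(0,\ov\rho\,]$. The next theorem shows that it cannot be enlarged within $(0,\ov\rho)$, and that the mass criterion is false in general.

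\begin{teo}\label{T4}
Let $(\Sigma,g)=(S^2,g_0)$, $K\equiv1$, and take negative orders violating \eqref{P}.

\emph{(i)} For every $\rho\in(0,\ov\rho)$ with $\rho>8\pi(1-\kappa)$, the points can be placed so that $J_\rho$ has two distinct minimum points.

\emph{(ii)} Exclude the case of four equal orders. Then the points can be placed so that $D(p_1)<0$ and $C_h>\Lambda(p_1)$, so that \eqref{onofri} fails. If $\alpha_1<\alpha_2$, then $J_{\ov\rho}$ has a minimum point for this position.
\end{teo}

Finally we treat the remaining case of two singularities in arbitrary position.

\begin{teo}\label{T5}
Let $(\Sigma,g)=(S^2,g_0)$, $K\equiv1$, $m=2$ and $\alpha_1<0<\alpha_2$. There is $d_*\in(0,\pi)$, with $\cot^2(d_*/2)\ge|\alpha_1|/\alpha_2$, such that $C_h=\Lambda$ if and only if $d(p_1,p_2)\ge d_*$. The functional $J_{\ov\rho}$ has a minimum point if $d(p_1,p_2)<d_*$, and none if $d(p_1,p_2)>d_*$.
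\end{teo}

Theorems \ref{T2} and \ref{T3} rest on the fact that a Jordan curve on $S^2$ bounds two discs, and that it suffices to control the curvature in \emph{one} of them. When the good disc is the one containing $p$, the sign of $D(p)$ takes the place of the Alexandrov--Bol inequality. The resulting isoperimetric inequalities enter a level set argument, of the kind due to Ding (see \cite{CL}) and used for the sphere covering inequality and its dual \cite{GM,GHM,BGJM}.

We do not obtain a necessary and sufficient condition in positive genus, nor closed formulas for $d_*$ or for $C_h$ in alternative (I). We also do not decide Theorem \ref{T4}(ii) for four equal orders.

\section{Preliminaries and a non-existence result}
We normalize solutions of \eqref{eq} so that $d\mu=he^udv_g$ is a probability measure. Since $h\in L^s$ for some $s>1$, every solution lies in $W^{2,s}$ for some $s>1$. Hence it is continuous, and it is smooth outside $S$. Moreover
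\begin{equation}\label{green}
u(x)=\ov u+\rho\int_\Sigma G_x\,d\mu .
\end{equation}
Near a point $p_i$ with $\alpha_i<0$ this gives
\begin{equation}\label{grad}
|\nabla u(x)|\le c\int_\Sigma\frac{d\mu(y)}{d(x,y)}\le c'\,d(x,p_i)^{-s}\qquad\text{for } \max\{0,2|\alpha_i|-1\}<s<1 .
\end{equation}
We may take $s<|\alpha_i|$, and therefore
\begin{equation}\label{grad0}
|\nabla u|^2/h\to0\quad\text{at every singular point of negative order.}
\end{equation}

\begin{lemma}\label{Lmass}
The limit \eqref{mass} exists and does not depend on the conformal coordinate.
\end{lemma}
\begin{proof}
Let $H_2=H-H(0)-\nabla H(0)\cdot z=O(|z|^2)$ and $\Sigma_r=\Sigma\bs\{|z|<r\}$. The linear term has zero mean on circles, and $\theta<1$. So the limit exists, and for small $r_0$
\begin{equation}\label{mass2}
D(p)=\int_{\Sigma_{r_0}}W_p\,dv_g-\frac\pi\theta H(0)r_0^{-2\theta}+\int_{|z|<r_0}|z|^{-2-2\theta}H_2\,dz .
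\end{equation}
Rotations, reflections and dilations of $z$ do not affect \eqref{mass}. If $\zeta=z+cz^2+O(z^3)$, then $H(0)$ is unchanged, and the curve $|\zeta|=r$ has polar equation $|z|=r-r^2\,\mathrm{Re}(ce^{it})+O(r^3)$. The two integrals in \eqref{mass} then differ by
$$
H(0)\,r^{1-2\theta}\int_0^{2\pi}\mathrm{Re}(ce^{it})\,dt+O(r^{2-2\theta})=O(r^{2-2\theta}).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
We use a localized Pohozaev identity. Let $u$ be a solution for $\rho=8\pi\theta$, and write $p=p_1$. The constants $c,C>0$ below do not depend on $u$ or on $\theta$, provided $\theta$ is small.

In a conformal coordinate at $p$ we have $h\,dv_g=|z|^{2\theta-2}e^\psi dz$, with $\psi$ bounded in $C^1$ uniformly in $\theta$. Fix $r_0$ so small that this holds on $B_{2r_0}$ and that $|\nabla\psi|\le\frac1{2r_0}$ there. Let $\chi=(1-|z|/r_0)_+$ and $X=\chi z$, extended by zero.

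The field $X|z|^{2\theta-2}e^{\psi+u}$ vanishes on $\partial B_{r_0}$, and its flux through $\partial B_r$ tends to $0$ with $r$. We integrate its divergence and express $\nabla u$ by \eqref{green}:
\begin{equation}\label{poho}
0=\int_{B_{r_0}}\Big(2\theta\chi-\frac{|z|}{r_0}+X\cdot\nabla\psi\Big)d\mu+8\pi\theta\iint Q\,d\mu\,d\mu .
\end{equation}
Here $Q(x,y)=\frac12\big(X(x)\cdot\nabla G_y(x)+X(y)\cdot\nabla G_x(y)\big)$, and the symmetrization is justified by \eqref{grad}. For $x,y\in B_{2r_0}$,
$$
Q(x,y)=-\frac{(X(x)-X(y))\cdot(x-y)}{4\pi|x-y|^2}+O(|x|+|y|)=-\frac1{4\pi}+O(|x|+|y|),
$$
and $Q$ is bounded elsewhere. Hence $|Q+\frac1{4\pi}|\le C(d(x,p)+d(y,p))$ on $\Sigma\times\Sigma$. Since $\chi\le1$, \eqref{poho} gives
\begin{equation}\label{poho2}
\frac1{2r_0}\int_{B_{r_0}}|z|\,d\mu\le C\theta\int_\Sigma d(x,p)\,d\mu(x).
\end{equation}
By \eqref{green} we have $u\ge\ov u-C$, so the left-hand side is at least $ce^{\ov u}$. By \eqref{green} and Jensen's inequality,
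$$
e^{u(x)-\ov u}\le C\int_\Sigma d(x,y)^{-4\theta}d\mu(y).
$$
The function $d(\cdot,p)h$ is bounded in a fixed $L^s$, $s>1$, uniformly in $\theta$. By H\"older's inequality, the right-hand side of \eqref{poho2} is therefore at most $C\theta e^{\ov u}$. Thus $c\le C\theta$, which is false for small $\theta$. The value of $C_h$ follows from Theorem A.
\end{proof}

\section{An isoperimetric lower bound}
In this section $(\Sigma,g)=(S^2,g_0)$, while $K$ and the orders $\alpha_2,\dots,\alpha_m$ are arbitrary. Given $\rho$, we put
$$
\sigma=1-\frac\rho{8\pi},\qquad\tau=\frac\rho2=4\pi(1-\sigma),
$$
$$
\omega=-\sum_{i=1}^m\alpha_i\delta_{p_i}-\frac1{4\pi}\Big(\Delta\log K+\frac\rho{4\pi}-2-\sum_{i=1}^m\alpha_i\Big)dv_{g_0}.
$$
Note that $\omega(S^2)=2\sigma$. Our hypothesis concerns the positive part $\omega^+$:
\begin{center}
$(H_\rho)$\quad every smooth Jordan curve in $S^2\bs S$ bounds a disc $E$ with $\omega^+(E)\le\sigma$.
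\end{center}

\begin{lemma}\label{LH}
If $K\equiv1$, the orders are negative and $\rho\le8\pi(1-\kappa)$, then $(H_\rho)$ holds.
\end{lemma}
\begin{proof}
The density of $\omega$ is constant. If it is non-negative, then $\omega^+=\omega$ has total mass $2\sigma$, and one of the two discs carries at most $\sigma$. Otherwise $\omega^+=\sum|\alpha_i|\delta_{p_i}$, and one of the discs carries at most $\kappa\le\sigma$.
\end{proof}

We treat two situations together. In each we define a domain $M$, a metric $\gamma$ and a number $k$.
\begin{itemize}
\item[(a)] $u$ is a solution of \eqref{eq}, $M=S^2$, $\gamma=\tau he^ug_0$ and $k=1$. The total area is $\tau$.
\item[(b)] $\rho=\ov\rho$, $p\in S_\alpha$ satisfies $D(p)\le0$, $M=S^2\bs\{p\}$, $\gamma=W_p\,g_0$ and $k=0$. Here $\sigma=|\alpha|$ and $\tau=4\pi\theta$.
\end{itemize}
The curvature measure of $e^fg_0$ is $(1-\frac12\Delta f)dv_{g_0}$. In both situations, the curvature measure of $\gamma$ on $M$ is therefore $k\,dv_\gamma+2\pi\omega$.

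Let $L$ and $V$ denote length and area with respect to $\gamma$. We use the Alexandrov--Bol inequality (see \cite{BC} or \cite[\S2.2]{BZ}; for $k=0$ it is due to Huber \cite{Hub}). For a metric with this curvature measure, and a disc $E\subset\subset M$ with smooth boundary avoiding $S$, it states that
\begin{equation}\label{bol}
L(\partial E)^2\ge V(E)\Big(4\pi\big(1-\omega^+(E)\big)-kV(E)\Big).
\end{equation}

\begin{lemma}\label{Liso}
Assume $(H_\rho)$, in situation (a) or (b). Let $\Omega\subset\subset M$ be a smooth open set bounded by $n\ge1$ disjoint Jordan curves that avoid $S$. Then
\begin{equation}\label{iso}
L(\partial\Omega)^2\ge V(\Omega)\big(\tau-kV(\Omega)\big),
\end{equation}
and the inequality is strict if $n\ge2$.
\end{lemma}
\begin{proof}
Let first $n=1$. In situation (a), inequality \eqref{iso} is unchanged when $\Omega$ is replaced by the other disc. So it follows from \eqref{bol}, applied to the disc given by $(H_\rho)$.

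In situation (b), \eqref{bol} gives the claim if $\omega^+(\Omega)\le\sigma$. Otherwise the other disc $E$, which contains $p$, satisfies $\omega^+(E)\le\sigma=\omega(\{p\})$. Hence $\omega\le0$ in $E\bs\{p\}$. Let $z:\ov E\to\ov B_1$ be a Riemann map with $z(p)=0$, and write $\gamma=|z|^{-2-2\theta}H|dz|^2$. Then $\log H$ is subharmonic in $B_1$, and so are $H$ and $\sqrt H$. The mean value inequality gives
$$
L(\partial\Omega)\ge2\pi\sqrt{H(0)},\qquad\int_{r<|z|<1}|z|^{-2-2\theta}H\,dz\ge\frac\pi\theta H(0)\,(r^{-2\theta}-1).
$$
By Lemma \ref{Lmass} we may compute $D(p)$ in this coordinate. We find
$$
0\ge D(p)\ge V(\Omega)-\frac\pi\theta H(0)\ge V(\Omega)-\frac{L(\partial\Omega)^2}{4\pi\theta},
$$
which is \eqref{iso}.

Now let $n\ge2$. For each boundary curve choose one of its two discs, $E_j$. In (a) we take one of area at most $\tau/2$, and in (b) the one not containing $p$. Off the curves, $1_\Omega+\sum1_{E_j}$ is constant modulo $2$. Thus $\bigcup\ov E_j$ contains either $\Omega$ or its complement, and in (b) it contains $\Omega$.

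Let $P(v)=\sqrt{v(\tau-kv)}$, replaced by the constant $\tau/2$ for $v\ge\tau/2$ when $k=1$. Then $P$ is non-decreasing and $P(v)/v$ is strictly decreasing. Hence
$$
L(\partial\Omega)\ge\sum_jP(V(E_j))>P\Big(\sum_jV(E_j)\Big)\ge\sqrt{V(\Omega)(\tau-kV(\Omega))}.\qedhere
$$
\end{proof}

\begin{prop}\label{Pmain}
Assume $(H_\rho)$.
\begin{enumerate}
\item If $\rho>\ov\rho$, then \eqref{eq} has no solution.
\item If $\rho\le\ov\rho$ and \eqref{eq} has two solutions, then $\rho=\ov\rho$ and we are in the exceptional case.
\item If $\rho=\ov\rho$, $D(p)\le0$ for some $p\in S_\alpha$, and \eqref{eq} has a solution, then we are in the exceptional case.
\end{enumerate}
\end{prop}
\begin{proof}
In situation (a), circles shrinking to $p_1$ satisfy $L^2/V\to4\pi\theta$. So \eqref{iso} forces $\tau\le4\pi\theta$, which proves 1.

For 2, let $u$ and $\tilde u$ be the two solutions, and set $\phi=\tilde u-u$ in situation (a). For 3, let $u$ be the solution, and set $\phi=u-\ov\rho G_p+\log\tau$ in situation (b); then $\phi\to-\infty$ at $p$. In both cases $\phi$ is non-constant and
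\begin{equation}\label{phi}
-\Delta_\gamma\phi=2(e^\phi-k)\quad\text{in }M,\qquad\int_Me^\phi dv_\gamma=\tau .
\end{equation}
Let $t_-=\inf\phi$, $t_+=\max\phi$, $\Omega_t=\{\phi>t\}$, $\Gamma_t=\{\phi=t\}$, and
$$
V(t)=V(\Omega_t),\qquad N(t)=\int_{\Omega_t}e^\phi dv_\gamma,\qquad F=N-kV .
$$
We have $F>0$ on $(t_-,t_+)$. This is clear unless $k=1$ and $t<0$, in which case $F(t)=\int_{\{\phi\le t\}}(1-e^\phi)dv_\gamma>0$.

\emph{Step 1: an identity.} On any level set, $\nabla\phi$ and $\Delta\phi$ vanish almost everywhere. By \eqref{phi}, all level sets are null, except possibly $\Gamma_0$ when $k=1$. Let $Z$ be the area of $\Gamma_0$. Fubini's theorem gives $\int_\R e^tV\,dt=\tau$. Splitting $M\times M$ according to the sign of $\phi(x)-\phi(y)$, we get
$$
2\int_Me^\phi N(\phi)\,dv_\gamma=\tau^2-Z^2 .
$$
When $k=1$ we get in the same way
$$
2\int_Me^\phi V(\phi)\,dv_\gamma=\iint e^{\min\{\phi(x),\phi(y)\}}dv_\gamma\,dv_\gamma-Z^2=\int_\R e^tV^2dt-Z^2 .
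$$
Since $Z=0$ when $k=0$, in both cases
\begin{equation}\label{identity}
2\int_Me^\phi F(\phi)\,dv_\gamma=\int_{t_-}^{t_+}e^tV(\tau-kV)\,dt .
\end{equation}

\emph{Step 2: equality in \eqref{iso}.} By Sard's theorem, almost every $t\in(t_-,t_+)$ is a regular value with $\Gamma_t\cap S=\emptyset$. For such $t$, \eqref{phi} gives $\int_{\Gamma_t}|\nabla\phi|_\gamma\,ds_\gamma=2F(t)$. By the Cauchy--Schwarz inequality and Lemma \ref{Liso},
$$
2F(t)\int_{\Gamma_t}\frac{ds_\gamma}{|\nabla\phi|_\gamma}\ge L(\Gamma_t)^2\ge V(t)\big(\tau-kV(t)\big).
$$
Multiply by $e^t$ and integrate. By the coarea formula, the left-hand side becomes
$$
2\int_{\{\nabla\phi\ne0\}}e^\phi F(\phi)\,dv_\gamma .
$$
Comparing with \eqref{identity}, we see that both inequalities are equalities for almost every $t$, and that $F(\phi)=0$ almost everywhere on $\{\nabla\phi=0\}$. If $k=1$, then $t_-<0<t_+$, so $F(0)>0$ and $Z=0$. Thus all level sets are null, and $V$ and $F$ are continuous. For almost every $t\in(t_-,t_+)$, the set $\Gamma_t$ is a single Jordan curve and
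\begin{equation}\label{equality}
L(\Gamma_t)^2=V(\tau-kV),\qquad|\nabla\phi|_\gamma=\frac{2F}{\sqrt{V(\tau-kV)}}\quad\text{on }\Gamma_t .
\end{equation}

\emph{Step 3: rigidity.} The last expression is a continuous positive function of $t\in(t_-,t_+)$, and $\phi$ is not constant on any open set. On the other hand, by \eqref{grad0}, $|\nabla\phi|_\gamma\to0$ at every singular point of negative order in $M$. Hence $\phi$ equals $t_+$ or $t_-$ at each such point.

Let $t\to t_+$ along values satisfying \eqref{equality}. Then $V(t)\to0$, so $L(\Gamma_t)\to0$. The conformal factor of $\gamma$ is bounded below away from finitely many points, so the $g_0$-diameter of $\Gamma_t$ tends to $0$. Therefore the discs $\Omega_t$ shrink to a point $q$, the only maximum point of $\phi$. By \eqref{bol} and \eqref{equality} we have $\omega^+(\Omega_t)\ge\sigma$, whence $\omega^+(\{q\})\ge\sigma$.

If $k=1$, the same argument for the discs $\{\phi<t\}$ gives a unique minimum point $q'$, with $\omega^+(\{q'\})\ge\sigma$. If $k=0$, we set $q'=p$.

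The atoms of $\omega^+$ have mass at most $|\alpha|$, and $|\alpha|\le\sigma$. So $\sigma=|\alpha|$, that is $\rho=\ov\rho$, and the atoms of $\omega^+$ are exactly $\sigma\delta_q$ and $\sigma\delta_{q'}$. If $\omega^+$ had a non-zero absolutely continuous part, some circle in $S^2\bs S$ separating $q$ from $q'$ would split it into two non-zero pieces. This contradicts $(H_\rho)$.

Hence $\omega^+(S^2)=2\sigma=\omega(S^2)$, and $\omega=\sigma(\delta_q+\delta_{q'})$. It follows that $m=2$, $\alpha_1=\alpha_2$, and $\Delta\log K$ is constant. So $K$ is constant.
\end{proof}

Theorem \ref{T3} follows from Lemma \ref{LH}, Proposition \ref{Pmain} and the coercivity of $J_\rho$ for $\rho<\ov\rho$.

\section{An estimate from above}
We return to a general surface. The test functions below are a variant of those in \cite{DJLW,Man1}; we expand the energy one order further.

\begin{prop}\label{Ptest}
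For every $p\in S_\alpha$ there are $c_p>0$ and $u_\eps\in H^1(\Sigma)$ such that
$$
-\frac1{\ov\rho}J_{\ov\rho}(u_\eps)=\Lambda(p)+c_pD(p)\,\eps+o(\eps)\qquad\text{as }\eps\to0 .
$$
\end{prop}
\begin{proof}
Take a conformal coordinate with $g=|dz|^2$ at $p$. The definition of $\Lambda(p)$ then reads
\begin{equation}\label{LH0}
\Lambda(p)=1+\log\frac{\pi H(0)}{\theta|\Sigma|}-4\pi\theta A(p).
\end{equation}
Fix a small $r_0$ and a cut-off function $\chi$, equal to $1$ on $B_{r_0}$ and supported in $B_{2r_0}$. Set
$$
w_\eps=-2\chi\log\big(1+\eps|z|^{-2\theta}\big),\qquad u_\eps=\ov\rho\,G_p+w_\eps .
$$
Near $p$, $u_\eps$ is the sum of a smooth function and $-2\log(\eps+|z|^{2\theta})$. So $u_\eps\in W^{1,s}$ for some $s>2$, and $u_\eps(p)=\ov\rho A(p)-2\log\eps$.

We use the identity $|\nabla u_\eps|^2=|\nabla w_\eps|^2+2\ov\rho\,\nabla G_p\cdot\nabla u_\eps-\ov\rho^2|\nabla G_p|^2$. As $r\to0$ with $\eps$ fixed,
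\begin{align*}
\int_{\Sigma_r}\nabla G_p\cdot\nabla u_\eps\,dv_g&=u_\eps(p)-\ov u_\eps+o_r(1),\\
\int_{\Sigma_r}|\nabla G_p|^2dv_g&=-\frac1{2\pi}\log r+A(p)+o_r(1),\\
\int_{\Sigma_r}|\nabla w_\eps|^2dv_g&=2\ov\rho\int_{r^{2\theta}/\eps}^\infty\frac{dt}{t(1+t)^2}+O(\eps^2)
=2\ov\rho\Big(\log\frac\eps{r^{2\theta}}-1\Big)+O(\eps^2)+o_r(1).
\end{align*}
The term $O(\eps^2)$ comes from the region $|z|>r_0$ and does not depend on $r$. The multiples of $\log r$ cancel, and we obtain
\begin{equation}\label{energy}
\frac12\int_\Sigma|\nabla u_\eps|^2dv_g+\ov\rho\,\ov u_\eps=\ov\rho\,\big(4\pi\theta A(p)-\log\eps-1\big)+O(\eps^2).
\end{equation}

Next, $he^{u_\eps}=W_pe^{w_\eps}$, where $e^{w_\eps}\le1$ tends to $1$ and is radial in $B_{r_0}$. Moreover
$$
\int_{B_{r_0}}|z|^{-2-2\theta}e^{w_\eps}dz=\frac\pi{\theta\eps(1+\eps r_0^{-2\theta})}=\frac\pi{\theta\eps}-\frac\pi\theta r_0^{-2\theta}+O(\eps).
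$$
Write $H=H(0)+\nabla H(0)\cdot z+H_2$. The linear term integrates to zero, so dominated convergence and \eqref{mass2} give
$$
\int_\Sigma he^{u_\eps}dv_g=\frac{\pi H(0)}{\theta\eps}+D(p)+o(1).
$$
Together with \eqref{LH0} and \eqref{energy}, this proves the claim with $c_p=\theta/(\pi H(0))$.
\end{proof}

Hence $C_h\ge\Lambda(p)$ for every $p\in S_\alpha$, with strict inequality if $D(p)>0$. If $C_h>\Lambda$, Theorem A provides a minimum point. This completes the proof of Theorem \ref{T1}.

\section{Onofri's inequalities on $S^2$}
On the round sphere $e^{-4\pi G_p(x)}=\frac e4|x-p|^2$ and $4\pi A(p)=\log4-1$. So for $p_i\in S_\alpha$
\begin{equation}\label{Lsphere}
\Lambda(p_i)=\log\frac{K(p_i)}\theta+\sum_{j\ne i}\alpha_j\log\Big(\frac e4|p_i-p_j|^2\Big).
\end{equation}
When $K\equiv1$, $\Lambda(p_1)$ is the constant in \eqref{onofri}. In the stereographic coordinate $y$ from $p_1$,
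\begin{equation}\label{stereo}
e^{-4\pi G_{p_1}}=\frac e{1+|y|^2},\qquad e^{-4\pi G_{p_j}}=\frac{e\,|y-q_j|^2}{(1+|y|^2)(1+|q_j|^2)}.
\end{equation}
Therefore $W_{p_1}g_0=c\,\W|dy|^2$, with $c>0$ and
$$
\W(y)=\frac{K(y)}{K(p_1)}(1+|y|^2)^\ell\prod_{j\ge2}|y-q_j|^{2\alpha_j}.
$$
Note that $\W\sim|y|^{2\alpha}$ at infinity. Taking $z=1/y$ in \eqref{mass} gives \eqref{Dsphere}.

\begin{proof}[Proof of Theorem \ref{T2}]
Condition \eqref{P} means $\ov\rho\le8\pi(1-\kappa)$, so $(H_{\ov\rho})$ holds by Lemma \ref{LH}. If all masses are positive, (I) follows from Theorem \ref{T1}(i) and Proposition \ref{Pmain}.

Otherwise we relabel the points of $S_\alpha$ so that $D(p_1)\le0$. By Proposition \ref{Pmain} there is no solution, so $C_h=\Lambda$ by Theorem A. It remains to show that $\Lambda(p_j)<\Lambda(p_1)$ for every other $p_j\in S_\alpha$. This also shows that $p_1$ is the only point with non-positive mass.

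For such a point $\ell=-\sum_{i\ne1,j}\alpha_i$, and \eqref{Lsphere} and \eqref{stereo} give
$$
\W(y)\sim e^{\Lambda(p_j)-\Lambda(p_1)}|y-q_j|^{2\alpha}\qquad\text{as }y\to q_j .
$$
Let $v(r)=\int_{B_r(q_j)}\W\,dy$. By the Cauchy--Schwarz inequality and Lemma \ref{Liso} in situation (b), for all but finitely many $r$,
$$
2\pi r\,v'(r)\ge\Big(\int_{\partial B_r(q_j)}\sqrt\W\,ds\Big)^2\ge4\pi\theta\,v(r).
$$
So $r^{-2\theta}v(r)$ is non-decreasing. Its limits at $0$ and at $\infty$ are $\frac\pi\theta e^{\Lambda(p_j)-\Lambda(p_1)}$ and $\frac\pi\theta$. If they coincide, then $\W$ is radial about $q_j$ and $v=\frac\pi\theta r^{2\theta}$. In that case $\W=|y-q_j|^{2\alpha}$, which is the exceptional case.
\end{proof}

\begin{oss}\label{general}
Outside the exceptional case, the proof uses only $(H_{\ov\rho})$. In particular, Theorem \ref{T2} holds for any $K$ and for orders of both signs, provided that the list of negative orders satisfies \eqref{P} and $\Delta\log K\ge\sum_i\alpha_i-2\alpha$.
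\end{oss}

\begin{lemma}\label{Ljensen}
Let $a\in(0,1)$, and let $\nu$ be a probability measure on $\R^2$ with $\int\log(1+|q|)\,d\nu<\infty$ which is not a Dirac mass. If $U(y)=\exp\big(-2a\int\log|y-q|\,d\nu(q)\big)$, then
$$
\limsup_{T\to\infty}\int_{B_T}\big(U-|y|^{-2a}\big)dy<0 .
$$
\end{lemma}
\begin{proof}
By Jensen's inequality $U\le\tilde U:=\int|y-q|^{-2a}d\nu(q)$, with strict inequality almost everywhere. Also $\int_{B_T}|y-q|^{-2a}dy\le\int_{B_T}|y|^{-2a}dy$ for every $q$. So for $T\ge1$ the integral in the statement is at most $-\int_{B_1}(\tilde U-U)\,dy<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $D(p_1)\le0$, then $C_h=\Lambda(p_1)$ is not attained, by Theorem \ref{T2}. If $D(p_1)>0$, then $C_h>\Lambda(p_1)$, by Proposition \ref{Ptest}. This proves the equivalence and the optimality of the constant.

If $\sum_{j\ge2}|\alpha_j|\le|\alpha_1|$, then $\ell\le0$. Since $\log(1+|y|^2)=\int\log|y-q|^2\frac{dq}{\pi(1+|q|^2)^2}$, the function $\W$ has the form in Lemma \ref{Ljensen}, with $a=|\alpha|$ and
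$$
a\,\nu=\sum_{j\ge2}|\alpha_j|\,\delta_{q_j}+\frac{|\ell|\,dq}{\pi(1+|q|^2)^2}.
$$
Here $\nu$ is a Dirac mass only in the exceptional case. Hence $D(p_1)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $a=|\alpha_1|$, $\beta=\alpha_2$ and $q=q_2$, so that $|q|=\cot(d(p_1,p_2)/2)$. By \eqref{Lsphere} and \eqref{stereo},
$$
e^{-\Lambda(p_1)}h=h_{q,\beta}:=\theta\,e^{-4\pi\alpha G_{p_1}}\left(\frac{|y-q|^2}{1+|y|^2}\right)^\beta .
$$
So $\Phi(q):=C_h-\Lambda$ is the best constant in \eqref{troy} for the weight $h_{q,\beta}$. It is non-negative and depends only on $|q|$. We can write $e^\Phi=\sup_u\Psi_u$, where
$$
\Psi_u(q)=\int|y-q|^{2\beta}d\nu_u(y)
$$
and $\nu_u$ is a positive, absolutely continuous measure independent of $q$. Each $\Psi_u$ is continuous, strictly subharmonic, and tends to $+\infty$ at infinity. By the maximum principle,
\begin{equation}\label{maxp}
\Psi_u(q)<\max_{|q'|=r}\Psi_u(q')\le e^{\Phi(r)}\qquad\text{if }|q|<r .
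\end{equation}
Hence $\Phi$ is lower semicontinuous, non-decreasing in $|q|$, and unbounded.

Suppose $|q|^2\le a/\beta$, and let $q'=-\beta q/a$. The inequality of arithmetic and geometric means gives
$$
\big(|y-q|^{2\beta}|y-q'|^{2a}\big)^{\frac1{a+\beta}}\le\frac{\beta|y-q|^2+a|y-q'|^2}{a+\beta}=|y|^2+\frac\beta a|q|^2\le1+|y|^2 .
$$
This says that $h_{q,\beta}\le h_{q',-a}$. By Corollary \ref{C1}, inequality \eqref{troy} holds with constant $0$ for $h_{q',b}$ whenever $-a<b<0$. By Fatou's lemma it also holds for $h_{q',-a}$. Hence $\Phi(q)=0$.

Thus $\{\Phi=0\}$ is a closed disc of radius $r_*\ge\sqrt{a/\beta}$, and we define $d_*$ by $\cot(d_*/2)=r_*$. For $|q|>r_*$ there is a minimum point, by Theorem A. For $|q|<r_*$ there is none, by \eqref{maxp} with $r=r_*$.
\end{proof}

\section{Optimality of the condition on the orders}
In this section $(\Sigma,g)=(S^2,g_0)$, $K\equiv1$ and all orders are negative. Suppose that the points $p_i$, $i\in I$, lie within distance $O(\delta)$ of a point $o$, where $\delta\le1$, and let $b=\sum_{i\in I}|\alpha_i|$. The function $u=-\frac\rho{4\pi}\log(\delta^2+d(\cdot,o)^2)$ satisfies
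$$
\int_{S^2}|\nabla u|^2dv_{g_0}=\frac{\rho^2}{2\pi}\log\frac1\delta+O(1),\qquad\ov u=O(1),\qquad\int_{S^2}he^udv_{g_0}\ge c\,\delta^{2-2b-\frac\rho{2\pi}}.
$$
With $\sigma=1-\frac\rho{8\pi}$ as before, it follows that
\begin{equation}\label{cluster}
\inf J_\rho\le2\rho\,(b-\sigma)\log\delta+O(1),
\end{equation}
uniformly in the position of the other points.

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Since $\sigma<\kappa$, we can split the indices into two sets $I_1,I_2$, each with $\sum_{I_j}|\alpha_i|>\sigma$. Points have zero capacity. So there are small closed caps $U_1,U_2$ around the two poles and a smooth function $0\le\chi\le1$ such that
\begin{equation}\label{cap}
\chi=1\text{ on }U_1,\qquad\chi=0\text{ on }U_2,\qquad\frac1{2\rho}\int_{S^2}|\nabla\chi|^2dv_{g_0}<\log\frac{1+e}2-\frac12 .
\end{equation}
Fix distinct vectors $\xi_i\in\R^2$, shorter than the radii of the caps. For $(\delta_1,\delta_2)\in(0,1]^2$ and $i\in I_j$, let $p_i$ be the point with normal coordinates $\delta_j\xi_i$ about the $j$-th pole. Consider the arc $\mathcal A_\eps=\{\min\{\delta_1,\delta_2\}=\eps\}$, which joins $(\eps,1)$ to $(1,\eps)$. By \eqref{cluster}, $\min J_\rho\to-\infty$ uniformly on $\mathcal A_\eps$ as $\eps\to0$.

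Let $u$ be a minimum point, with associated probability measure $\mu$. On $B=S^2\bs(U_1\cup U_2)$ the weight $h$ is uniformly bounded. The Moser--Trudinger inequality then gives $J_\rho(u)\ge\rho\log\mu(B)-C$. Hence $\mu(B)\to0$, uniformly on $\mathcal A_\eps$. At the endpoint $(\eps,1)$ the points in $U_2$ are fixed, and the same argument with \eqref{troy} gives $\mu(S^2\bs U_1)\to0$. At $(1,\eps)$ it gives $\mu(S^2\bs U_2)\to0$.

The inequality $J_\rho(u+\chi)\ge J_\rho(u)$, combined with \eqref{eq}, reads
$$
\log\int e^\chi d\mu\le\int\chi\,d\mu+\frac1{2\rho}\int_{S^2}|\nabla\chi|^2dv_{g_0}.
$$
If $\mu(U_1)=\frac12$, then $\int e^\chi d\mu\ge\frac{1+e}2$ and $\int\chi\,d\mu\le\frac12+\mu(B)$. For small $\eps$ this contradicts \eqref{cap}. We fix such an $\eps$.

Let $\mathcal A^+$ be the set of parameters in $\mathcal A_\eps$ admitting a minimum point with $\mu(U_1)\ge\frac12$, and define $\mathcal A^-$ likewise with $\mu(U_1)\le\frac12$. These sets are non-empty and cover $\mathcal A_\eps$. Along $\mathcal A_\eps$ the points stay uniformly separated. So $J_\rho$ is uniformly coercive, because $\rho<\ov\rho$, and $h$ varies continuously in $L^s$ for some $s>1$. Hence both sets are closed. By connectedness they meet. Since $\mu(U_1)=\frac12$ is impossible, a common parameter gives two distinct minimum points.
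\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Let $a=|\alpha|$, identify $\R^2$ with $\mathbb C$, and let $R$ be large. If $|\alpha_m|<a$, put $q_m=R$, $I=\{2,\dots,m-1\}$ and $b_2=|\alpha_m|$. Otherwise all orders are equal and $m\ge5$; we then put $q_m=R$, $q_{m-1}=-R$, $I=\{2,\dots,m-2\}$ and $b_2=2a$. In both cases
$$
b_1:=\sum_{i\in I}|\alpha_i|>a,\qquad\ell=b_1+b_2-a .
$$
Fix distinct $\xi_i\in B_1$, and set $q_i=\delta\xi_i$ for $i\in I$, where $\delta^{-2(b_1-a)}=R^{2b_2+\theta}$.

By \eqref{Lsphere}, $\Lambda(p_1)=2b_2\log R+O(1)$. By \eqref{cluster} with $\rho=\ov\rho$, $C_h\ge(2b_2+\theta)\log R-O(1)$. So $C_h>\Lambda(p_1)$ for large $R$. If $\alpha_1<\alpha_2$, then $\Lambda=\Lambda(p_1)$, and Theorem A gives a minimum point.

It remains to show that the limit \eqref{Dsphere}, which we call $D_R$, is negative. Since $|\alpha_i|\le a<b_1$, we have $\prod_I|x-\xi_i|^{2\alpha_i}\le C\sum_I|x-\xi_i|^{-2a}$ on $\R^2$. Taking $x=y/\delta$, we find
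$$
\W(y)\le CR^{-2b_2}\delta^{-2(b_1-a)}\sum_{i\in I}|y-q_i|^{-2a}\qquad\text{in }B_2 .
$$
So $B_2$ contributes $O(R^\theta)$ to $D_R$.

Outside $B_2$ we substitute $y=Rx$. As $R\to\infty$, the function $R^{2a}\W(Rx)$ converges pointwise to
$$
\W_0(x)=|x-1|^{-2b_2}|x|^{-2(a-b_2)},\qquad\text{respectively}\qquad\W_0(x)=|x^2-1|^{-2a}|x|^{2a}.
$$
It is bounded by $C\W_0$ for $|x|\ge2/R$. For $|x|\ge2$, the averages of $R^{2a}\W(Rx)-|x|^{-2a}$ on circles are $O(|x|^{-2a-2})$, uniformly in $R$. By dominated convergence,
$$
R^{-2\theta}D_R\longrightarrow D_\infty:=\lim_{T\to\infty}\int_{B_T}\big(\W_0-|x|^{-2a}\big)dx .
$$
In the first case $D_\infty<0$ by Lemma \ref{Ljensen}. In the second case the substitution $\zeta=x^2$ gives
$$
D_\infty=\frac12\lim_{T\to\infty}\int_{B_T}\big(|\zeta-1|^{-2a}|\zeta|^{-(1-a)}-|\zeta|^{-(1+a)}\big)d\zeta ,
$$
which is negative by Lemma \ref{Ljensen} with $\frac{1+a}2$ in place of $a$.
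\end{proof}

\begin{oss}
Both alternatives of Theorem \ref{T2} occur for the same three orders. Let $\alpha_2+\alpha_3<\alpha_1<\alpha_2\le\alpha_3<0$. If $p_3\to p_2$ with $p_1,p_2$ fixed, then $C_h\to\infty$ by \eqref{cluster} while $\Lambda$ stays bounded, so (I) holds. If instead $p_3\to p_1$, the rescaling in the last proof gives $D(p_1)<0$, so (II) holds. For three equal orders at the vertices of an equilateral triangle, the three values $\Lambda(p_i)$ coincide, so (I) holds.
\end{oss}

\end{document}
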